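# A short proof of the exchange relations for quantum Stokes matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Xu proved that the quantum Stokes matrices at a pole of order $p+1$ satisfy quadratic exchange relations governed by the standard $R$-matrix. We give a short, self-contained proof. It needs no formal solution in two variables, no Borel summation and no special functions. One elementary estimate in one variable computes the braiding of solutions attached to different sectors. The remaining braiding is then forced to be the standard $R$-matrix by triangularity and the Hecke relation.

## 1. Introduction

### 1.1 The theorem

Fix $p\ge2$ and $u=\operatorname{diag}(u_1,\dots,u_n)$ with distinct complex entries. The case $n=1$ is trivial, so let $n\geq 2$. Let $\mathfrak U$ be the $\mathbb C[\hbar]$-algebra with generators $\xi^{(r)}_{ab}$, for $0\le r\le p-1$ and $1\le a,b\le n$, and relations
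$$
[\xi^{(r)}_{ab},\xi^{(s)}_{cd}]=
\begin{cases}
\hbar\,(\delta_{bc}\,\xi^{(r+s)}_{ad}-\delta_{da}\,\xi^{(r+s)}_{cb})&\text{if } r,s\ge1\text{ or }r=s=0,\\
0&\text{otherwise.}
\end{cases}
$$
Here $\xi^{(p)}_{ab}=\delta_{ab}u_a$, and $\xi^{(r)}_{ab}=0$ for $r>p$. In the notation of [X2], $\xi^{(0)}_{ab}=\hbar e_{ab}$ and $\xi^{(r)}_{ab}=\hbar e^{(r)}_{ab}$.

Let $\mathfrak m$ be the ideal generated by $\hbar$ and the generators. The quotients $\mathfrak U/\mathfrak m^N$ are finite dimensional. Analytic statements over $\widehat{\mathfrak U}=\varprojlim\mathfrak U/\mathfrak m^N$ are understood in each of these quotients.

Form the matrices $L_0=-(\xi^{(0)}_{ab})$ and $L_r=(\xi^{(r)}_{ab})$ for $r\ge1$, so that $L_p=u$. On the universal cover of $\mathbb C^\times$ consider
$$
F'(z)=A(z)F(z),\qquad A(z)=\sum_{r=0}^pL_r\,z^{-r-1}.\tag{1}
$$
The diagonal normal form of this equation, and the solution of the normal form, are
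$$
\Lambda(z)=\frac u{z^{p+1}}+\sum_{r=1}^p\frac{D_r}{z^r},\qquad
\mathcal E(z)=\exp\Big(-\frac u{pz^p}-\sum_{r=2}^p\frac{D_r}{(r-1)z^{r-1}}\Big)z^{D_1}.
$$

A direction $\theta\in\mathbb R$ is *anti-Stokes* if $(u_a-u_b)e^{-\mathrm ip\theta}$ is real for some $a\ne b$. Otherwise we call it *generic*. Let $\theta$ lie between consecutive anti-Stokes directions $\tau<\tau'$. The *canonical solution* $F_\theta$ of (1) is characterized by $F_\theta\mathcal E^{-1}\to1$ as $z\to0$ in the Stokes sector $\tau-\frac\pi{2p}<\arg z<\tau'+\frac\pi{2p}$.

Fix a generic $\theta_0$, and put $\theta_i=\theta_0+i\pi/p$ and $F_i=F_{\theta_i}$ for $i\in\mathbb Z$. The *quantum Stokes matrices* are defined by
$$F_i=F_{i+1}S_i.$$
All these objects are constructed in Sections 2 and 3.

Write $E_{ab}$ for the matrix units, and $Y^{(1)},Y^{(2)}$ for a matrix $Y$ acting in the first or second factor of $\mathbb C^n\otimes\mathbb C^n$. Put $q=e^{\pi\mathrm i\hbar}$ and
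$$
P=\sum_{a,b}E_{ab}\otimes E_{ba},\qquad \Delta=\sum_aE_{aa}\otimes E_{aa},\qquad Q=e^{\pi\mathrm i\hbar\Delta},
$$
$$
R=Q+(q-q^{-1})\sum_{a>b}E_{ab}\otimes E_{ba}.
$$
Our $\Delta$ is denoted $\delta P$ in [X2].

**Theorem** (Xu [X2, Theorem 1.1]). *Choose $\theta_0$ and the ordering of the $u_a$ so that $S_i$ is upper triangular for even $i$ and lower triangular for odd $i$. Then, in $\widehat{\mathfrak U}\otimes\operatorname{End}(\mathbb C^n)^{\otimes2}$,*
$$
\begin{aligned}
&\text{(E1)}& QS_i^{(1)}Q^{-1}S_{i+k}^{(2)}&=S_{i+k}^{(2)}QS_i^{(1)}Q^{-1}&&(1<k<2p-1),\\
&\text{(E2)}& RS_i^{(1)}Q^{-1}S_i^{(2)}&=S_i^{(2)}Q^{-1}S_i^{(1)}R&&(i\text{ odd}),\\
&\text{(E3)}& RS_i^{(2)}Q^{-1}S_i^{(1)}&=S_i^{(1)}Q^{-1}S_i^{(2)}R&&(i\text{ even}),\\
&\text{(E4)}& S_{i-1}^{(2)}Q^{-1}S_i^{(1)}Q&=Q^{-1}S_i^{(1)}RS_{i-1}^{(2)}&&(i\text{ odd}),\\
&\text{(E5)}& S_{i-1}^{(1)}Q^{-1}S_i^{(2)}Q&=Q^{-1}S_i^{(2)}RS_{i-1}^{(1)}&&(i\text{ even}),\\
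&\text{(E6)}& e^{2\pi\mathrm iD_1^{(1)}}S_i^{(2)}e^{-2\pi\mathrm iD_1^{(1)}}&=Q^{-2}S_i^{(2)}Q^{2}.
\end{aligned}
$$

### 1.2 Previous work

The theorem quantizes Boalch's result that the Riemann–Hilbert–Birkhoff map is Poisson [B1, B2]. For second order poles ($p=1$), the relation between Stokes matrices and quantum groups was established in [TLX, X1] and extended to $\mathfrak{gl}(m|n)$ in [LWX].

For $p\ge2$, the only proof I know of is Xu's [X2, §§3–4]. It studies a Knizhnik–Zamolodchikov (KZ) system in two variables $z,w$, in five stages:

1. Construct a formal solution whose coefficients are rational in $w/z$, with bounds on their poles.
2. Factor this solution at each of $w/z=0,1,\infty$.
3. Locate the singularities of its Borel transform as $w/z$ varies.
4. Resum the three factorizations.
5. Obtain $R$ from the Stokes matrices of an exactly solvable $2\times2$ system.

### 1.3 What is new

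The statement is Xu's; the new contribution is a proof that needs none of these five stages. We construct solutions $X_{ij}$ of the same KZ system, and an operator $\sigma$ exchanging $z$ and $w$, such that
$$
X_{ij}=X_{i,j+1}S_j^{(2)},\qquad \sigma X_{ji}=X_{ij}QP\quad(0<j-i<2p),\qquad \sigma-\sigma^{-1}=q-q^{-1}.
$$
Two observations account for the simplification.

* When $z$ and $w$ point in different directions, the interaction term of the $z$-equation is $O(1/z)$ *uniformly in $|w|$*. So a first order estimate in the single variable $z$ remains valid when $|z|=|w|$. This gives the second identity.
* When $z$ and $w$ lie in the same sector, no further asymptotic analysis is needed. The first two identities make the braiding triangular, and the third then forces it to be $R$.

I take several ideas from [X2]: the KZ system, the commutation properties of the $D_r$, solutions in product form, and the comparison of two routes between solutions. Everything needed about them is proved here, and no result of [X2] is used. The Hecke relation for KZ monodromy is classical [TK, K, C]. Lemma 4 adapts the classical method of asymptotic integration [CL, W], and Step 2 of Proposition 6 is the usual isomonodromy argument [JMU].

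We use only two textbook facts without proof. The first is existence, uniqueness and holomorphic dependence on parameters for solutions of flat linear systems on simply connected domains. The second is that a formal power series solution of a linear system at a simple pole converges [CL, Ch. 4].

### 1.4 Conventions

It suffices to work over $\mathcal A=\mathfrak U/\mathfrak m^N$ for a fixed $N$, so from now on $\mathfrak m^N=0$. Put $\mathcal M_k=\mathcal A\otimes\operatorname{End}(\mathbb C^n)^{\otimes k}$, with any algebra norm.

The *blocks* $Y_{ab}\in\mathcal M_1$ of $Y\in\mathcal M_2$ are defined by $Y=\sum E_{ab}^{(1)}Y_{ab}^{(2)}$. The matrices $P$ and $\Delta$ have the same diagonal blocks, namely $E_{aa}$. We also use $P^2=1$, $PQ=QP$, and $PY^{(1)}P=Y^{(2)}$ for $Y\in\mathcal M_1$.

## 2. Two algebraic lemmas

Put $\varphi(z,w)=\frac1z+\frac1{w-z}=\frac{w}{z(w-z)}$. The KZ system is
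$$
\begin{aligned}
\partial_zY&=\Gamma_1Y,&\Gamma_1&=A^{(1)}(z)+\hbar\varphi(z,w)P,\\
\partial_wY&=\Gamma_2Y,&\Gamma_2&=A^{(2)}(w)+\hbar\varphi(w,z)P.
\end{aligned}\tag{2}
$$

**Lemma 1.** *We have $\partial_w\Gamma_1=\partial_z\Gamma_2$ and $[\Gamma_1,\Gamma_2]=0$. In particular, (2) is flat.*

*Proof.* Both derivatives equal $-\hbar P/(z-w)^2$. The defining relations say that, for $r,s\ge1$,
$$
[L_r^{(1)},L_s^{(2)}]=\hbar[P,L_{r+s}^{(2)}],\qquad [L_0^{(1)},L_0^{(2)}]=-\hbar[P,L_0^{(2)}],\qquad [L_0^{(1)},L_s^{(2)}]=[L_r^{(1)},L_0^{(2)}]=0.
$$
Put $x=1/z$ and $y=1/w$. Since $[L_k^{(1)},P]=[P,L_k^{(2)}]$, we obtain
$$
zw\,[\Gamma_1,\Gamma_2]=\hbar\sum_{k=0}^p\Big(\gamma_k+\frac{xy^k-yx^k}{x-y}\Big)[P,L_k^{(2)}],
$$
where $\gamma_0=-1$ and $\gamma_k=\sum_{r=1}^{k-1}x^ry^{k-r}$ for $k\ge1$. Each scalar coefficient is zero. ∎

**Lemma 2.** *There are diagonal matrices $D_r=\operatorname{diag}(\lambda_{r,1},\dots,\lambda_{r,n})$ and a polynomial $G=1+\sum_{k=1}^pG_kz^k$, with $D_r,G_k\in\mathfrak m\mathcal M_1$, such that $G^{-1}AG=\Lambda+O(1)$ at $z=0$. Moreover:*

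*(a) $\lambda_{r,a}$ is central in $\mathcal A$ for $r\ge2$.*

*(b) Let $\mathcal B\subset\mathcal M_1$ be the centralizer of the $n$ elements $h_a=\lambda_{1,a}\cdot1+\hbar E_{aa}$. Then $\mathcal B$ contains all $E_{aa}$, $L_r$, $G_k$ and $D_r$. In particular, the $\lambda_{r,a}$ commute with each other.*

*Proof.* The condition $AG=G\Lambda+O(1)$ reads
$$
D_{p+1-k}-[u,G_k]=L_{p-k}+\sum_{l=1}^{k-1}\big(L_{p-k+l}G_l-G_lD_{p+1-k+l}\big),\qquad k=1,\dots,p.
$$
Call the right side $V_k$, and solve recursively by
$$
D_{p+1-k}=\sum_aE_{aa}V_kE_{aa},\qquad G_k=\sum_{a\ne b}\frac{E_{aa}V_kE_{bb}}{u_b-u_a}.\tag{3}
$$
Since $\mathfrak m$ is nilpotent, $G^{-1}$ is also a polynomial.

Fix $w$. Conjugation by $G^{(1)}(z)$ turns $\Gamma_1$ into $\Lambda^{(1)}+\hbar P/z+O(1)$. It turns $\Gamma_2$ into a series $A^{(2)}(w)+\sum_{k\ge1}Z_kz^k$. These two series commute by Lemma 1. For $1\le r\le p$, the coefficient of $z^{-r}$ in the $(a,a)$ block of their commutator gives
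$$
[\lambda_{r,a}+\delta_{r1}\hbar E_{aa},\,A(w)]=-\sum_{k=1}^{p-r}[\lambda_{r+k,a},(Z_k)_{aa}].
$$
As $w$ varies, the entries of $A(w)$ generate $\mathcal A$ over $\mathbb C[\hbar]$. Descending induction on $r$ therefore proves (a). The case $r=1$ then shows that all $L_r$ lie in $\mathcal B$. Clearly $E_{aa}\in\mathcal B$, so (3) gives $G_k,D_r\in\mathcal B$. Finally, $[h_a,D_1]=0$ says that $[\lambda_{1,a},\lambda_{1,b}]=0$ for all $b$. ∎

These $D_r$ agree with those defined by a formal solution, as in [X2]. Indeed, suppose $\widehat H=1+O(z)$ formally transforms (1) into a diagonal form $\widetilde\Lambda$ of the same shape. Then $J=G^{-1}\widehat H$ satisfies $\Lambda J=J\widetilde\Lambda+O(1)$. By (a) we have $[\Lambda_{aa},J_{aa}]=O(1)$, so the diagonal entries give $\widetilde\Lambda=\Lambda$.

Put
$$\widetilde{\mathcal E}(z)=z^{\hbar\Delta}\,\mathcal E^{(1)}(z).$$
The matrix $D_1^{(1)}+\hbar\Delta$ is block diagonal with blocks $h_a$. So Lemma 2 gives
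$$
D_1^{(1)}+\hbar\Delta\ \text{ and }\ \widetilde{\mathcal E}(z)\ \text{ commute with }Y^{(2)}\text{ for every }Y\in\mathcal B.\tag{4}
$$

## 3. Two analytic lemmas

Put $I_\theta=(\theta-\frac\pi{2p},\theta+\frac\pi{2p})$. A *ray in $I_\theta$* is a ray whose argument lies in this interval.

**Lemma 3** (uniqueness). *Let $K$ be a constant matrix over $\mathcal A$.*

*(a) For $s>0$, let $\Psi(s)$ be diagonal with entries $\exp(-\kappa_\mu/(ps^p)+\eta_\mu(s))$. Here $\kappa_\mu\in\mathbb C$, and $\eta_\mu$ is a polynomial in $1/s$ and $\log s$ with coefficients in $\mathfrak m$. If $\Psi K\Psi^{-1}\to0$ as $s\to0$, then $K_{\mu\nu}=0$ whenever $\operatorname{Re}\kappa_\mu\le\operatorname{Re}\kappa_\nu$.*

*(b) Let $\theta,\theta'$ be generic, and let $\Psi$ be one of $\mathcal E(z)$, $\widetilde{\mathcal E}(z)$ and $\widetilde{\mathcal E}(z)\mathcal E^{(2)}(w)$. Put $z=se^{\mathrm i\alpha}$ and $w=se^{\mathrm i\beta}$. If $\Psi K\Psi^{-1}\to0$ as $s\to0$ for all $\alpha\in I_\theta$ and $\beta\in I_{\theta'}$, then $K=0$.*

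*Proof.* (a) The $(\mu,\nu)$ entry of $\Psi K\Psi^{-1}$ is a scalar of modulus at least $1$ times $e^{\eta_\mu}K_{\mu\nu}e^{-\eta_\nu}$. By nilpotence, the latter is a polynomial in $1/s$ and $\log s$. It tends to $0$, so it vanishes identically.

(b) Part (a) applies, with exponents $\kappa$ equal to $u_ae^{-\mathrm ip\alpha}$ in the first two cases and $u_ae^{-\mathrm ip\alpha}+u_ce^{-\mathrm ip\beta}$ in the third. For $a\ne b$, the function $\operatorname{Re}((u_a-u_b)e^{-\mathrm ip\alpha})$ takes opposite nonzero values at the ends of $I_\theta$. Hence it vanishes at some $\alpha_{ab}\in I_\theta$. The same holds for $I_{\theta'}$. So for each entry of $K$ we can choose the rays to make $\operatorname{Re}\kappa_\mu=\operatorname{Re}\kappa_\nu$. ∎

For $0<\rho\le1$ define the *petal*
$$
\Pi(\theta,\rho)=\{z:\ \arg z\in I_\theta,\ \operatorname{Re}\zeta>\rho^{-p}\},\qquad \zeta=(e^{\mathrm i\theta}/z)^p.
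$$
It is a half-plane in the coordinate $\zeta$. It lies in $|z|<\rho$ and contains an initial segment of every ray in $I_\theta$.

**Lemma 4** (uniform estimate). *Let $\theta$ be generic. Let $\psi$ be a scalar holomorphic function on $\Pi=\Pi(\theta,\rho)$ with $|z\psi(z)|\le M$. Then there is a holomorphic $H:\Pi\to1+\mathfrak m\mathcal M_2$ with*
$$
H'=(A^{(1)}+\hbar\psi P)H-H(\Lambda^{(1)}+\hbar\psi\Delta),\qquad \|H(z)-1\|\le c(M)\,|z|.
$$
*The constant $c(M)$ depends on $\psi$ only through $M$. If $\psi$ depends holomorphically on a parameter, with the same bound $M$, then so does $H$. If $\psi=0$, then $H$ takes values in $\mathcal B^{(1)}$.*

*Proof.* We first solve the scalar equation $f'-(u_a-u_b)z^{-p-1}f=g$ on $\Pi$.

If $a=b$ and $|g|\le1$, integrate radially from $0$. This gives $|f|\le|z|$.

If $a\ne b$ and $|g|\le|z|^{-p}$, pass to the coordinate $\zeta$. The equation becomes $df/d\zeta=\mu f+\tilde g$, where $\mu=-(u_a-u_b)e^{-\mathrm ip\theta}/p$ is not real and $|\tilde g|\le|\zeta|^{-1/p}$. Choose $\nu=\pm\mathrm i$ with $\operatorname{Re}(\mu\nu)>0$. Integrating parallel to the boundary of the half-plane gives the solution
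$$
f(\zeta)=-\nu\int_0^\infty e^{-\mu\nu s}\,\tilde g(\zeta+\nu s)\,ds.
$$
Since $|\zeta+\nu s|\ge1$, we have $|\zeta|\le(1+s)|\zeta+\nu s|$. Hence $|f|\le\mathrm{const}\cdot|\zeta|^{-1/p}=\mathrm{const}\cdot|z|$.

Now let $\mathcal X$ be the space of holomorphic $f:\Pi\to\mathcal M_2$ with $f=O(z)$. Let $\mathcal Y$ be the space of holomorphic $g:\Pi\to\mathcal M_2$ whose diagonal blocks are $O(1)$ and whose other blocks are $O(z^{-p})$. Give both spaces the corresponding weighted supremum norms. Applied block by block, the integrals above define a bounded operator $\mathcal J:\mathcal Y\to\mathcal X$. It is a right inverse of $f\mapsto f'-z^{-p-1}[u^{(1)},f]$.

Write $H=G^{(1)}(1+f)$ and
$$
B=(G^{-1}AG-G^{-1}G'-\Lambda)^{(1)}+\hbar\psi\,(G^{(1)})^{-1}PG^{(1)}.
$$
Then $B$ has entries in $\mathfrak m$, and $B=\hbar\psi P+O(1)$ on $\Pi$. The equation for $H$ becomes
$$
f'-z^{-p-1}[u^{(1)},f]=g_0+\mathcal Lf,
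$$
where
$$
g_0=B-\hbar\psi\Delta,\qquad \mathcal Lf=\sum_{r=1}^pz^{-r}[D_r^{(1)},f]+Bf-\hbar\psi f\Delta.
$$
The diagonal blocks of $P-\Delta$ vanish, so $g_0\in\mathcal Y$. For $r\ge2$ the diagonal blocks of $[D_r^{(1)},f]$ vanish by Lemma 2(a), so $\mathcal L$ maps $\mathcal X$ to $\mathcal Y$. The norms of $g_0$ and $\mathcal L$ are bounded in terms of $M$.

The operator $\mathcal L$ raises the $\mathfrak m$-adic order, and $\mathcal J$ does not lower it. Thus $(\mathcal J\mathcal L)^N=0$, and the finite sum
$$
f=\sum_{k=0}^{N-1}(\mathcal J\mathcal L)^k\mathcal Jg_0
$$
solves the equation with the required bound. The last two assertions follow from this formula. The integrals converge uniformly in the parameter, and for $\psi=0$ every operation stays within $\mathcal B^{(1)}$ by Lemma 2(b). ∎

### Canonical solutions and relation (E6)

Take $\psi=0$ and $\rho=1$ in Lemma 4. We get an invertible $\mathcal B$-valued solution $F_\theta=H_\theta\mathcal E$ of (1), with $H_\theta=1+O(z)$ on $\Pi(\theta,1)$.

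Any other solution has the form $F_\theta(1+K)$ with $K$ constant. So by Lemma 3(b), $F_\theta$ is the only solution with $F\mathcal E^{-1}\to1$ along the rays in $I_\theta$. That proof needs only the finitely many rays $\alpha_{ab}$, and these also lie in $I_{\theta'}$ for $\theta'$ near $\theta$. Hence $F_\theta$ is locally constant in the generic direction $\theta$. It therefore has the required asymptotics on the whole Stokes sector, and is the canonical solution.

Uniqueness also gives compatibility as $N$ varies. It further gives $F_{i+2p}(e^{2\pi\mathrm i}z)=F_i(z)e^{2\pi\mathrm iD_1}$. Thus $S_{i+2p}=e^{-2\pi\mathrm iD_1}S_ie^{2\pi\mathrm iD_1}$, which is the convention of [X2].

The ray $\arg z=\theta_i+\frac\pi{2p}$ lies in the Stokes sectors of both $F_i$ and $F_{i+1}$, so $\mathcal E(S_i-1)\mathcal E^{-1}\to0$ along it. By Lemma 3(a),
$$
(S_i-1)_{ab}=0\quad\text{unless}\quad(-1)^i\operatorname{Im}\big((u_a-u_b)e^{-\mathrm ip\theta_0}\big)>0.
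$$
So the ordering in the theorem exists, and each $S_i$ has ones on its diagonal.

Finally, $S_i\in\mathcal B$. By (4), $S_i^{(2)}$ commutes with $e^{2\pi\mathrm i(D_1^{(1)}+\hbar\Delta)}=Q^2e^{2\pi\mathrm iD_1^{(1)}}$. This proves **(E6)**.

## 4. Exchanging the two variables

Let $z$ and $w$ range over the universal cover of $\mathbb C^\times$. Let $\Omega$ be the set where the complex number $z/w$ does not lie in $[1,\infty)$. In the coordinates $\log z$ and $t=\log w-\log z$, this condition removes the half-lines $t\in2\pi\mathrm i\mathbb Z+\mathbb R_{\le0}$. So $\Omega$ is simply connected. It contains the two convex domains
$$\Omega_\pm=\{0<\pm(\arg w-\arg z)<2\pi\},$$
which are interchanged by $z\leftrightarrow w$.

Let $Y$ be an $\mathcal M_2$-valued solution of (2) on $\Omega$. Since $P\Gamma_1(w,z)P=\Gamma_2(z,w)$, the function $PY(w,z)$ is a solution on $\Omega_+$. Let $\sigma Y$ be its continuation to $\Omega$. Using $\Omega_-$ instead gives the inverse operator $\sigma^{-1}$. For constant $K$ we have $\sigma(YK)=(\sigma Y)K$.

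**Proposition 5** (Hecke relation). $\ \sigma-\sigma^{-1}=q-q^{-1}$.

*Proof.* On the curve $z=e^{-t/2}$, $w=e^{t/2}$, the system becomes $dY/dt=\Gamma(t)Y$, where
$$
\Gamma(t)=\tfrac12\big(wA^{(2)}(w)-zA^{(1)}(z)-\hbar P\coth\tfrac t2\big)=-\frac{\hbar P}t+O(1).
$$
Near $t=0$ there is a unique solution $Y_0=g(t)\,t^{-\hbar P}$ with $g$ holomorphic and $g(0)=1$. Indeed, the $k$-th Taylor coefficient of $g$ is found by inverting $k+\operatorname{ad}(\hbar P)$, which is possible because $\hbar$ is nilpotent. The series converges because the pole is simple. Since $P\Gamma(-t)P=-\Gamma(t)$, uniqueness gives $Pg(-t)P=g(t)$.

Take the principal branch of $\log t$, and extend $Y_0$ to an invertible solution on $\Omega$. For $\pm\operatorname{Im}t>0$ we have $\log(-t)=\log t\mp\pi\mathrm i$, and so
$$
\sigma^{\pm1}Y_0=Pg(-t)(-t)^{-\hbar P}=Y_0\,Pe^{\pm\pi\mathrm i\hbar P}.
$$
As $P^2=1$, we have $P(e^{\pi\mathrm i\hbar P}-e^{-\pi\mathrm i\hbar P})=q-q^{-1}$. This proves the relation on $Y_0$, and every solution is $Y_0K$ for a constant $K$. ∎

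**Proposition 6.** *There are invertible solutions $X_{ij}$ of (2) on $\Omega$, for $i,j\in\mathbb Z$, such that*
$$
X_{ij}=X_{i,j+1}S_j^{(2)}\quad\text{for all }i,j,\tag{5}
$$
$$
\sigma X_{ji}=X_{ij}\,QP\quad\text{for }0<j-i<2p.\tag{6}
$$

*Proof.* **Step 1: the $z$-equation.** Fix $w$. The slice $\Omega_w=\{z:(z,w)\in\Omega\}$ is simply connected. Take any petal $\Pi(\theta_i,\rho)\subset\Omega_w$ on which
$$z\varphi(z,w)=(1-z/w)^{-1}$$
is bounded. For example, if $\rho\le|w|/2$, it is bounded by $2$. Lemma 4 with $\psi=\varphi(\cdot,w)$ gives an invertible solution
$$
W_i(z,w)=H(z,w)\,(1-z/w)^{-\hbar\Delta}\,\widetilde{\mathcal E}(z)\tag{7}
$$
of $\partial_zW=\Gamma_1W$, where the power of $1-z/w$ is the principal one. Continue $W_i$ to $\Omega_w$.

By Lemma 3(b), $W_i$ is the only solution with $W_i\widetilde{\mathcal E}^{-1}\to1$ along the rays in $I_{\theta_i}$. In particular, *it does not depend on the petal chosen*. It is jointly holomorphic on each set $\Pi(\theta_i,\rho)\times\{|w|>2\rho\}$, and hence on $\Omega$.

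**Step 2: the $w$-equation.** By flatness,
$$Z=\partial_wW_i-\Gamma_2W_i+W_iA^{(2)}(w)$$
also solves the $z$-equation. Put $U=W_i\widetilde{\mathcal E}^{-1}$. As $z\to0$ in a petal, $U=1+O(z)$ locally uniformly in $w$. Cauchy's estimate then gives $\partial_wU=O(z)$. Also $\Gamma_2=A^{(2)}(w)+O(z)$, and $\widetilde{\mathcal E}$ commutes with $A^{(2)}(w)$ by (4). Therefore
$$
Z\widetilde{\mathcal E}^{-1}=\partial_wU-\Gamma_2U+UA^{(2)}(w)=O(z).
$$
So $W_i+Z$ has the property that characterizes $W_i$, and $Z=0$. It follows that
$$
X_{ij}(z,w)=W_i(z,w)\,F_j^{(2)}(w)
$$
solves both equations in (2). Identity (5) is immediate.

**Step 3: different sectors.** Suppose $i\not\equiv j\pmod{2p}$. Fix $\alpha\in I_{\theta_i}$ and $\beta\in I_{\theta_j}$. The distance from $\beta$ to $I_{\theta_i}+2\pi\mathbb Z$ is at least some $\varepsilon\in(0,\pi/2]$. So for *every* $w$ of argument $\beta$, however small, we have
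$$
\Pi(\theta_i,1)\subset\Omega_w\qquad\text{and}\qquad|1-z/w|\ge\sin\varepsilon\quad\text{on }\Pi(\theta_i,1).
$$
Thus (7) holds on this fixed petal, with $\|H(z,w)-1\|\le c(1/\sin\varepsilon)\,|z|$ uniformly in $|w|$.

Now let $z=se^{\mathrm i\alpha}$ and $w=se^{\mathrm i\beta}$ with $s\to0$, so that $z/w$ is constant. We have $F_j=H_{\theta_j}\mathcal E$, and $H_{\theta_j}^{(2)}(w)=1+O(s)$ commutes with $\widetilde{\mathcal E}(z)$ by (4). Hence
$$
X_{ij}(z,w)=(1+O(s))\,\Phi(z,w),\qquad \Phi(z,w)=e^{\hbar\ell(z,w)\Delta}\,\mathcal E^{(1)}(z)\,\mathcal E^{(2)}(w),\tag{8}
$$
where $\ell(z,w)=\log z-\log(1-z/w)$.

The function $\ell$ is a branch of $\log\frac{zw}{w-z}$, so $\ell(w,z)-\ell(z,w)$ is constant on $\Omega_+$. Evaluating at $w=e^{\pi\mathrm i}z$ shows that the constant is $\pi\mathrm i$. The three factors of $\Phi$ commute by Lemma 2. Therefore
$$P\Phi(w,z)P=\Phi(z,w)\,Q\qquad\text{on }\Omega_+.$$

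Finally, let $0<j-i<2p$. Then $0<\beta-\alpha<2\pi$, so $(z,w)\in\Omega_+$. Applying (8) to $X_{ji}(w,z)$ gives
$$
(\sigma X_{ji})(z,w)=PX_{ji}(w,z)=(1+O(s))\,\Phi(z,w)\,QP.
$$
Write $\sigma X_{ji}=X_{ij}(1+K)QP$ with $K$ constant. Comparison with (8) shows that $\Phi K\Phi^{-1}\to0$ for all $\alpha\in I_{\theta_i}$ and $\beta\in I_{\theta_j}$. On each pair of rays, $\Phi$ is a constant invertible matrix times $\widetilde{\mathcal E}(z)\mathcal E^{(2)}(w)$. Lemma 3(b) gives $K=0$, which is (6). ∎

## 5. Proof of (E1)–(E5)

The rest is algebra. For all $i,j$, define invertible constants $C_{ij}\in\mathcal M_2$ by
$$\sigma X_{ji}=X_{ij}C_{ij}P,$$
and put $R_i=C_{ii}$. By (6), $C_{ij}=Q$ for $0<j-i<2p$. Applying $\sigma$ to $X_{ji}=X_{j,i+1}S_i^{(2)}$ gives
$$
X_{ij}=X_{i+1,j}\,C_{i+1,j}\,S_i^{(1)}\,C_{ij}^{-1}.\tag{9}
$$
We can pass from $X_{ij}$ to $X_{i+1,j+1}$ by using (5) and (9) in either order. Hence
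$$
S_j^{(2)}\,C_{i+1,j}\,S_i^{(1)}\,C_{ij}^{-1}=C_{i+1,j+1}\,S_i^{(1)}\,C_{i,j+1}^{-1}\,S_j^{(2)}.\tag{10}
$$

**Distant indices.** If $1<j-i<2p-1$, all four matrices $C$ in (10) equal $Q$. This is **(E1)**.

**Adjacent indices.** Use (10) with $(i-1,i)$ in place of $(i,j)$. Since $p\ge2$, we have $C_{i-1,i+1}=Q$, and we obtain
$$
S_i^{(2)}R_iS_{i-1}^{(1)}=QS_{i-1}^{(1)}Q^{-1}S_i^{(2)}Q.\tag{11}
$$

We now determine $R_i$. Let $i$ be even, and let $\mathcal T$ be the $\mathcal A$-span of the $E_{ab}\otimes E_{cd}$ with $a\ge b$ and $c\le d$. This is an algebra, and taking the diagonal part (the terms with $a=b$ and $c=d$) is multiplicative on it. It contains $S_{i-1}^{(1)}$, $S_i^{(2)}$, $Q$ and their inverses. So (11) shows that $R_i^{\pm1}\in\mathcal T$ and that the diagonal part of $R_i$ is $Q$.

Proposition 5, applied to $X_{ii}$, gives $R_iP-(R_iP)^{-1}=q-q^{-1}$. Equivalently,
$$
R_i=PR_i^{-1}P+(q-q^{-1})P.
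$$
The term $PR_i^{-1}P$ involves only the $E_{ab}\otimes E_{cd}$ with $a\le b$ and $c\ge d$. It therefore vanishes in every off-diagonal position allowed in $\mathcal T$. In those positions $R_i$ agrees with $(q-q^{-1})P$, so
$$
R_i=Q+(q-q^{-1})\sum_{a>b}E_{ab}\otimes E_{ba}=R\qquad(i\text{ even}).
$$
For odd $i$ the same argument, with all inequalities reversed, gives $R_i=PRP$.

For even $i$, (11) is now **(E5)**. For odd $i$, conjugating (11) by $P$ gives **(E4)**.

**Equal indices.** Put $\Sigma=S_i^{(1)}Q^{-1}S_i^{(2)}$. By (5) and (9),
$$X_{ii}=X_{i,i+1}S_i^{(2)}=X_{i+1,i+1}R_{i+1}\Sigma.$$
Applying $\sigma$ and cancelling $X_{i+1,i+1}R_{i+1}$ on the left gives $\Sigma R_iP=PR_{i+1}\Sigma$. Since $PR_{i+1}=R_iP$, this says $\Sigma R_i=R_i\,P\Sigma P$, that is,
$$
S_i^{(1)}Q^{-1}S_i^{(2)}R_i=R_i\,S_i^{(2)}Q^{-1}S_i^{(1)}.
$$
For even $i$ this is **(E3)**. For odd $i$, conjugation by $P$ gives **(E2)**.

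Relation (E6) was proved in Section 3. All six relations hold modulo $\mathfrak m^N$ for every $N$, and hence over $\widehat{\mathfrak U}$. ∎
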